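\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\MM{\mathbf M}

\DeclareMathOperator{\Tr}{Tr}

\title[An elementary proof of algebraicity]
{An elementary proof that the zeta function\\
of a matrix over a free group algebra\\ is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kassel and Reutenauer, extending a theorem of Kontsevich, proved that the
zeta function of a matrix of noncommutative Laurent polynomials is algebraic.
We deduce this from two facts: a finite tree has one more vertex than it has
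edges, and $N+1$ rational functions of $N$ quantities are algebraically
dependent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $F$ be the free group with basis $X_1,\ldots,X_n$, and let $K$ be a
commutative $\QQ$-algebra. A $d\times d$-matrix $M$ over the group algebra
$KF$ is the same thing as a finite sum
\[
M=\sum_{g\in F}\,(M,g)\,g\,,\qquad (M,g)\in M_d(K)\,.
\]
Its \emph{support} is the set of $g$ with $(M,g)\neq0$. Write $\tau(M)$ for
the trace of the matrix $(M,1)$, that is, for the coefficient of $1$ in
$\Tr(M)$. The \emph{zeta function} of $M$ is
\[
P_M=\exp\Bigl(\,\sum_{m\geq1}\tau(M^m)\,\frac{t^m}{m}\Bigr)\in K[[t]]\,.
\]

We give a short, self-contained proof of the following theorem.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic zero and $M\in M_d(KF)$.
Then $P_M$ is algebraic over $K(t)$.
\end{theorem}

For $K=\QQ$ this is the main theorem of Kassel and Reutenauer~\cite{KR}.
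Kontsevich~\cite{Ko} had stated the case $d=1$ over $\CC$ and sketched the
argument that they develop. It has three steps. An Euler product shows that
$P_M$ has integer coefficients when $M$ does. The theory of algebraic
noncommutative series~\cite{CS} shows that $P_M'/P_M$ is algebraic. A known
case of the Grothendieck--Katz conjecture \cite{CC,An,Bo} then gives the
result. Reutenauer and Robado~\cite{RR} treated the case $d=n=1$
combinatorially.

We use none of these three steps. Instead we prove one identity
(Proposition~\ref{prop-inverse}), which expresses the coefficients of $tM$
rationally in terms of equally many coefficients of the Green function
$G=(1-tM)^{-1}$. It implies that $P_M$ is a rational function of the same
coefficients of $G$ (Corollary~\ref{coro-det}). The theorem follows by
counting transcendence degrees.

Both formulas have precedents. Proposition~\ref{prop-inverse} is an analogue,
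for the group~$F$, of the local inverse formula for a finite matrix whose
inverse is supported on a chordal graph; see \cite{JL,SM}. For positive
definite functions on $F$, the quotient of determinants in
Corollary~\ref{coro-det} occurs in the work of Austin~\cite{Au}, where it is
an analogue of Bowen's $f$-invariant~\cite{Bw} and its limit over large balls
is related to Fuglede--Kadison determinants.

The closest algebraicity proof without arithmetic that we know of is due to
Banks, Breuer, Garza Vargas, Seelig and Simon~\cite[Sect.~2]{BBGSS}. It
concerns periodic Jacobi matrices on trees, which are symmetric
nearest-neighbour operators with scalar edge weights. Comparing logarithmic
derivatives, as we shall also do, they express the analogue of $P_M$ through
Green functions, whose algebraicity they take from the literature. The proof
below handles an arbitrary $M$ directly. It needs no reduction to
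nearest-neighbour steps, and no separate argument for the algebraicity of~$G$.

Section~\ref{sec-exc} contains a counting lemma, which is the only place where
the freeness of $F$ is used in the proof. We derive the two formulas from it
in Section~\ref{sec-green}, and the theorem in Section~\ref{sec-proof}. As an
illustration, Section~\ref{sec-exa} evaluates $P_M$ for the matrices
considered in~\cite[Sect.~5]{KR}.

\section{Excursions in a free group}\label{sec-exc}

\subsection{Definitions}\label{sec-def}

A \emph{walk} of length $m\geq0$ is a sequence $(x_0,\ldots,x_m)$ of elements
of $F$. Its \emph{steps} are the elements $s_k=x_{k-1}^{-1}x_k$. Given a
finite set $Y\subset F$, we call the walk a \emph{$Y$-excursion} if
\[
m\geq1\,,\qquad x_0,x_m\in Y\,,\qquad x_1,\ldots,x_{m-1}\notin Y\,.
\]
Let $e_Y(s_1,\ldots,s_m)$ be the number of $Y$-excursions with steps
$s_1,\ldots,s_m$. Such an excursion is determined by its origin $x_0$.

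The \emph{Cayley tree} of $F$ has vertex set $F$ and edge set
$F\times\{1,\ldots,n\}$, the edge $(x,i)$ joining $x$ to $X_ix$. The group $F$
acts on it by right multiplication.

Fix $r\geq0$, let $B$ be the set of elements of $F$ of reduced length at
most~$r$, and put
\[
C=B\cup X_1B\cup\cdots\cup X_nB\,,\qquad
D=\{x^{-1}y \mid x,y\in C\}\,.
\]
Thus $1\in B\subseteq C\subseteq D$. Let $T$ be the subgraph of the Cayley
tree with vertex set $C$ and edge set $B\times\{1,\ldots,n\}$. It is
connected: every vertex outside $B$ is joined in $T$ to a vertex of $B$, and
every $b\neq1$ in $B$ is joined in $T$ to the element obtained by deleting the
first letter of its reduced word. So $T$ is a finite tree, and
\begin{equation}\label{eq-euler}
|C|-n\,|B|=1\,.
\end{equation}

\subsection{Counting excursions}

\begin{lemma}\label{lem-count}
For all $m\geq1$ and $s_1,\ldots,s_m\in D$,
\[
e_C(s_1,\ldots,s_m)-n\,e_B(s_1,\ldots,s_m)=
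\begin{cases}
1&\text{if $m=1$,}\\
0&\text{if $m\geq2$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For any finite set $Z$ of vertices and edges, let $\chi(Z)$ be the number of
its vertices minus the number of its edges. For $0\leq k\leq m$ put
$g_k=s_1\cdots s_k$ and $T_k=Tg_k^{-1}$. A vertex $x$ lies in $T_k$ exactly
when $xg_k\in C$, and an edge $(x,i)$ lies in $T_k$ exactly when $xg_k\in B$.
Hence, with $U=T_1\cup\cdots\cup T_{m-1}$, the number to be computed is
$\chi\bigl((T_0\cap T_m)\setminus U\bigr)$. By inclusion--exclusion it equals
\[
\chi(T_0\cup U)+\chi(U\cup T_m)-\chi(T_0\cup U\cup T_m)-\chi(U)\,.
\]

Writing $s_k=x^{-1}y$ with $x,y\in C$, we see that $T_{k-1}$ and $T_k$ share
the vertex $xg_{k-1}^{-1}=yg_k^{-1}$. A nonempty union of consecutive $T_k$ is
therefore connected, so it is a finite tree and has $\chi=1$. The expression
above thus equals $1-\chi(U)$. Finally, $U$ is empty if $m=1$ and is a tree if
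$m\geq2$.
\end{proof}

\section{The Green function}\label{sec-green}

In this section $K$ is any commutative $\QQ$-algebra, and $M\in M_d(KF)$ has
its support in $D$. Put
\[
G=(1-tM)^{-1}=\sum_{m\geq0}t^mM^m\in M_d(KF)[[t]]\,.
\]
We extend $(\,\cdot\,,g)$ and $\tau$ coefficientwise to power series in $t$,
so that $(G,g)$ belongs to $M_d(K[[t]])$. For a finite set $Y\subset F$,
consider the block matrix
\[
G_Y=\bigl((G,x^{-1}y)\bigr)_{x,y\in Y}\,.
\]
It is a square matrix of order $d\,|Y|$ over the commutative ring $K[[t]]$. It
is congruent to the identity modulo $t$, hence invertible. In the other
direction, to a matrix $A=(A_{x,y})_{x,y\in Y}$ with blocks in $M_d(K[[t]])$
we attach
\[
\sigma(A)=\sum_{x,y\in Y}A_{x,y}\;x^{-1}y\in M_d(KF)[[t]]\,.
\]

\begin{prop}\label{prop-inverse}
We have $\;1-tM=\sigma(G_C^{-1})-n\,\sigma(G_B^{-1})$.
\end{prop}

\begin{proof}
Give a walk with steps $s_1,\ldots,s_m$ the weight
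$t^m(M,s_1)\cdots(M,s_m)$. Only finitely many walks of given origin and length
have nonzero weight, and $(G,x^{-1}y)$ is the total weight of the walks from
$x$ to $y$.

Let $H_Y$ be the block matrix whose $(x,y)$-block, for $x,y\in Y$, is the
total weight of the $Y$-excursions from $x$ to $y$. A walk with both ends in
$Y$ splits uniquely into $Y$-excursions, by cutting it at its visits to $Y$.
Hence $G_Y=\sum_{k\geq0}H_Y^k$, that is, $G_Y^{-1}=I-H_Y$. Applying $\sigma$
and grouping the excursions by their steps, we get
\[
\sigma(G_Y^{-1})=|Y|-\sum e_Y(s_1,\ldots,s_m)\;
t^m(M,s_1)\cdots(M,s_m)\;s_1\cdots s_m\,,
\]
the sum being over $m\geq1$ and $s_1,\ldots,s_m\in D$. Now take $Y=C$ and
$Y=B$, and use \eqref{eq-euler} and Lemma~\ref{lem-count}.
\end{proof}

\begin{coro}\label{coro-det}
We have $\;P_M=\det(G_C)/\det(G_B)^n$.
\end{coro}

\begin{proof}
Denote $d/dt$ by a prime. By Jacobi's formula, the logarithmic derivative of
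$\det(G_Y)$ is
\[
\Tr(G_Y^{-1}G_Y')
=\sum_{x,y\in Y}\Tr\bigl((G_Y^{-1})_{x,y}\,(G',y^{-1}x)\bigr)
=\tau\bigl(\sigma(G_Y^{-1})\,G'\bigr)\,.
\]
By Proposition~\ref{prop-inverse}, that of $\det(G_C)/\det(G_B)^n$ is then
\[
\tau\bigl((1-tM)\,G'\bigr)=\tau(MG)
=\sum_{m\geq1}\tau(M^m)\,t^{m-1}=P_M'/P_M\,,
\]
where the first equality comes from differentiating $(1-tM)\,G=1$. As both
series have constant term $1$, they coincide.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Choose $r$ so large that $D$ contains the support of $M$, and put
$N=d^2\,|D|$. List the entries of the matrices $(M,g)$, $g\in D$, zeros
included, as $c_1,\ldots,c_N\in K$. Replacing them by commuting indeterminates
$z=(z_1,\ldots,z_N)$ gives the generic matrix $\MM$ with support $D$. Its zeta
function $P_\MM$ lies in the integral domain $K[z][[t]]$, and becomes $P_M$
when each $z_j$ is set equal to $c_j$.

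We apply Section~\ref{sec-green} to $\MM$, over the ring $K[z]$, so that now
$G=(1-t\MM)^{-1}$. Let $L$ be the subfield of $K(z)((t))$ generated over $K$
by the $N$ entries of the matrices $(G,g)$, $g\in D$. By the definition of
$D$, the matrices $G_B$ and $G_C$ have their entries in $L$, and hence so do
their inverses. Proposition~\ref{prop-inverse} and Corollary~\ref{coro-det}
show that
\[
tz_1,\ \ldots,\ tz_N,\ P_\MM\ \in\ L\,.
\]
These $N+1$ elements are algebraically dependent over $K$, since $L$ has
transcendence degree at most $N$. Let $R\neq0$ be a polynomial over $K$
vanishing on them, and put $Q(z,t,y)=R(tz_1,\ldots,tz_N,y)\in K[z,t,y]$. As
$Q(z,1,y)=R(z,y)$, we have
\begin{equation}\label{eq-rel}
Q\neq0\qquad\text{and}\qquad Q(z,t,P_\MM)=0\,.
\end{equation}

It remains to specialize. Divide $Q$ by the highest power of $z_1-c_1$ that
divides it. This preserves \eqref{eq-rel}, because $K[z][[t]]$ is a domain.
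Setting $z_1=c_1$ now leaves a nonzero polynomial, which vanishes at the
corresponding specialization of $P_\MM$. Do the same with $z_2,\ldots,z_N$ in
turn. We end with a nonzero polynomial in $K[t,y]$ that vanishes at $y=P_M$.
\qed

\begin{rem}
The first two steps of the proof in \cite{Ko,KR} are recovered as by-products.
The series $P_M'/P_M$ is algebraic because $P_M$ is. If $M\in M_d(\ZZ F)$,
then $\det(G_B)$ and $\det(G_C)$ lie in $1+t\,\ZZ[[t]]$, and so does $P_M$ by
Corollary~\ref{coro-det}.
\end{rem}

\section{Examples}\label{sec-exa}

We take $r=0$, so that $B=\{1\}$, $C=\{1,X_1,\ldots,X_n\}$, and $D$ contains
all the letters $X_i^{\pm1}$.

\subsection{Matrices of regular graphs}

Consider a $(q+1)$-regular graph with vertices $1,\ldots,d$ and $n$ edges,
where multiple edges are allowed and a loop counts twice in the degree. Orient
the edges. If the $i$-th edge goes from $j$ to $k$, let $A_i$ be the matrix
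unit $E_{j,k}$. Put
\[
M=\sum_{i=1}^n\bigl(A_i\,X_i+A_i^{\top}X_i^{-1}\bigr)\,,
\]
and define $u\in t\,\ZZ[[t]]$ by $u=t\,(1+qu^2)$. The next formula can also be
obtained from \cite[Th.~2.1]{BBGSS}.

\begin{prop}\label{prop-regular}
For this matrix, $P_M=(1+qu^2)^d\,(1-u^2)^{n-d}$.
\end{prop}

\begin{proof}
Put $\gamma=(1+qu^2)/(1-u^2)$. We claim that, for every reduced word
$g=s_1\cdots s_m$,
\[
(G,g)=\gamma\,u^m\,(M,s_1)\cdots(M,s_m)\,.
\]
It suffices to check that these values satisfy $G=1+tGM$. With $s$ running
over the $2n$ letters, we have $\sum_s(M,s^{-1})(M,s)=(q+1)I$ and
$(M,s)(M,s^{-1})(M,s)=(M,s)$. So the equation reduces to
$\gamma=1+(q+1)\,tu\gamma$ at $g=1$, and to $u=t\,(1+qu^2)$ at $g\neq1$. Both
hold.

In $G_C$, subtract $uA_i^{\top}$ times the block row of $1$ from the block row
of $X_i$. Only the diagonal block $\gamma\,(I-u^2A_i^{\top}A_i)$ of that row
survives, and its determinant is $\gamma^d(1-u^2)$. Hence
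$\det(G_C)=\gamma^{(n+1)d}(1-u^2)^n$. Since $\det(G_B)=\gamma^d$,
Corollary~\ref{coro-det} gives $P_M=\gamma^d(1-u^2)^n$.
\end{proof}

\subsection{The matrices of Kontsevich and of Kassel and Reutenauer}

A single vertex with $n$ loops gives the element $\sum_i(X_i+X_i^{-1})$
of~\cite{Ko}. Here $q=2n-1$, and the zeta function is
$(1+qu^2)(1-u^2)^{n-1}$.

The complete graph on $d$ vertices, with a loop added at each vertex, gives
the $d\times d$-matrices of \cite[Sect.~5]{KR}. Here $q=d$ and $n=d(d+1)/2$,
so
\[
P_M=(1+du^2)^d\,(1-u^2)^{d(d-1)/2}\,,\qquad
u=\frac{1-(1-4dt^2)^{1/2}}{2dt}\,.
\]
For $d=2$ this is $1+3u^2-4u^6=1+3t^2+12t^4+56t^6+288t^8+\cdots$, in agreement
with~\cite{KR}. For $d\geq3$ it is a closed form for the series whose first
terms are computed there.

\end{document}
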